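\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{acknowledgement}{Acknowledgements}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Cond}{\mathfrak{N}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\GK}{G_{\Kbar/K}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Residue Proof of Silverman's Rank Bound]
{A Residue Proof of Silverman's Rank Bound for Unramified Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

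\begin{abstract}
Assuming the Tate conjecture, Silverman bounded the rank of an elliptic
surface over an unramified abelian cover of its base in terms of the
number of Galois orbits on the covering group. Later unconditional proofs
use \'etale cohomology or Hodge theory. We give a short unconditional
proof that uses neither. It applies the residue theorem to one explicit
differential on the base curve, built from Jacobi's theta function.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an elliptic surface is how fast its Mordell--Weil
rank can grow when the base curve is replaced by a cover. Over a number
field, the Galois action on the deck transformations limits this growth.

Throughout, $K$ is a number field, curves are smooth, projective and
geometrically connected, and elliptic surfaces have a zero section and
nonconstant $j$-invariant, as in~\cite{Silverman}. We write $\Ecal(C/K)$
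for the group of $K$-rational sections of $\Ecal\to C$ and
$|\Cond(\Ecal)|$ for the degree of the conductor. The purpose of this note
is to give an elementary proof of the main theorem of~\cite{Silverman},
without its hypothesis that the Tate conjecture holds.

\begin{theorem}
\label{thm:main}
Let $\Ecal\to C$ be an elliptic surface over~$K$. Let $C'\to C$ be an
unramified cover, defined over~$K$, that is Galois over~$\Kbar$ with
abelian group~$A$. Put $\Ecal'=\Ecal\times_CC'$ and let $g'$ be the genus
of~$C'$. Then
$$
  \rank\Ecal'(C'/K)\le\frac{|A/\GK|}{|A|}
  \bigl(|\Cond(\Ecal')|+4g'-4\bigr),
$$
where $|A/\GK|$ is the number of orbits of $\GK$ on~$A$.
\end{theorem}

The last factor is the classical geometric bound for the rank. We do not
assume that bound, which comes out of the same argument. Silverman's
application to towers over an elliptic curve then takes the following form.

\begin{theorem}
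\label{thm:tower}
Suppose that $C/K$ is an elliptic curve, and let $\Ecal_n$ be the pullback
of~$\Ecal$ by $[n]:C\to C$. Then for all sufficiently large~$n$,
$$
  \rank\Ecal_n(C/K)\le|\Cond(\Ecal_n)|^{1/\log\log n}.
$$
\end{theorem}

Silverman's proof of Theorem~\ref{thm:main} combines the conditional rank
formula of~\cite{RosenSilverman} with estimates of Deligne and Michel for
sums of Frobenius traces. Ellenberg~\cite[Corollary~2.13]{Ellenberg}
removed the Tate conjecture by means of Selmer groups and \'etale
cohomology. P\'al~\cite{Pal} sharpened the bound using the Shioda--Tate
formula, the Hodge decomposition, and equivariant Riemann--Roch and
Grothendieck--Ogg--Shafarevich formulas. Kloosterman~\cite{Kloosterman}
reproved P\'al's bound by computing $H^{1,1}$ of a Weierstrass model as a
representation of the covering group. These three papers also treat
nonabelian and ramified covers, which we do not consider. Recently Dolce
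and Tropeano~\cite{DolceTropeano} showed by much deeper methods that the
rank is bounded in unramified abelian towers. Their finiteness theorem
does not supply the explicit inequality above.

Our proof uses no cohomology, no N\'eron--Severi group, and no theory of
heights. Locally on the base, write the fibers as $\CC/(\ZZ+\ZZ\tau)$ and
a section as a function~$z$. The residue of $(dz)^2/d\tau$ at a point is a
quadratic form in the section, whose rank is bounded by inspecting the
order of the pole. The sum of these local forms is nondegenerate, by the
residue theorem. On an unramified abelian cover, a deck transformation
permutes the local forms and multiplies an eigenvector by a scalar. So an
eigenvector is detected by the forms at one point of each fiber, and this
bounds every eigenspace independently of the cover. The argument gives
P\'al's sharper constant at no extra cost (Theorem~\ref{thm:sharp}).

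\begin{acknowledgement}
The reduction to a bound for each character of~$A$ is due to
Ellenberg~\cite{Ellenberg}. Our sum of local forms turns out to be the
height pairing, for which there are several earlier analytic
descriptions. Cox and Zucker~\cite{CoxZucker} relate it to the Eichler
pairing on automorphic forms, and \cite{CDMZ} expresses it as an integral
formed from elliptic logarithms. Its concentration at the zeros
of~$d\tau$ parallels Shepherd-Barron's basis of primitive $H^{1,1}$
indexed by ramification points~\cite{ShepherdBarron}. The theta quotient
that we use is the one in N\'eron's archimedean local
height~\cite[VI.3]{ATAEC}. The contribution of this note is the direct
residue argument and its use to prove Theorem~\ref{thm:main}.
\end{acknowledgement}

\section{Setup for a Complex Elliptic Surface}
\label{sec:setup}

\subsection{Notation}
In this section and the next, $\Ecal\to C$ is an elliptic surface
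over~$\CC$ with zero section~$O$, and $C$ has genus~$g$. At each $v\in C$
we fix a local parameter~$t$ and a minimal Weierstrass equation
$$
  y^2=4x^3-g_2x-g_3,\qquad\Delta=g_2^3-27g_3^2.
$$
Thus $g_2$ and $g_3$ are regular at~$v$, and $\ord_vg_2<4$ or
$\ord_vg_3<6$. We use the following notation.

\begin{itemize}
\item[$n_v$] the conductor exponent, which is $0$, $1$ or $2$ according as
the cubic at $t=0$ is smooth, nodal or cuspidal. Thus
$|\Cond(\Ecal)|=\sum_vn_v$.
\item[$\kappa$] the differential
$\dfrac{\pi i}{9}\,\dfrac{g_2}{g_3}\,\dfrac{dj}{j}$ attached to the
equation at~$v$.
\item[$m_v$] the integer $n_v+\ord_v\kappa$.
\item[$\delta$] the number $\frac1{12}\sum_v\ord_v\Delta$.
\end{itemize}

A change of equation multiplies $\Delta$ by $\lambda^{12}$ and $\kappa$ by
$\lambda^{-2}$ for some rational function~$\lambda$. Hence $\delta$ is an
integer, and $\delta\ge1$ because $j$ has a pole. Also $\Delta\kappa^6$
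does not depend on the equation, so it is a global sixfold differential
and has degree $6(2g-2)$. Therefore almost all $m_v$ are zero, and
\begin{equation}
  \label{eq:degree}
  \sum_vm_v=|\Cond(\Ecal)|+2g-2-2\delta.
\end{equation}

\subsection{Three Classical Facts}
Call a section \emph{narrow} if, at every~$v$, it meets the cubic at $t=0$
in a nonsingular point. For $\tau$ in the upper half plane, put
$q=e^{2\pi i\tau}$. Besides the residue theorem and Weierstrass
uniformization, we need the following facts.

\begin{itemize}
\item[(F1)]
The narrow sections form a subgroup of finite index in the group of all
sections \cite[VII.2.1, VII.6.2]{AEC}.

\item[(F2)]
The Weierstrass invariants $\gamma_2(q),\gamma_3(q)$ of the lattice
$\ZZ+\ZZ\tau$ are holomorphic on $|q|<1$ and have no common zero. The
function $J=1728\gamma_2^3/(\gamma_2^3-27\gamma_3^2)$ maps this disc
onto~$\PP^1$, has its only pole at $q=0$, and satisfies
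$dJ/J=\frac{9}{\pi i}(\gamma_3/\gamma_2)\,d\tau$. See
\cite[Chapter~I]{ATAEC} and Ramanujan's derivative formulas
\cite[\S5.1]{Zagier}.

\item[(F3)]
Let $\Phi=(\theta_1/\eta)^{12}$, that is,
$$
  \Phi(z,\tau)=q\,(2\sin\pi z)^{12}
  \prod_{n\ge1}\bigl(1-2q^n\cos2\pi z+q^{2n}\bigr)^{12}.
$$
It is holomorphic in $(z,q)$ for $z\in\CC$ and $|q|<1$, and for $q\ne0$ it
vanishes exactly when $z\in\ZZ+\ZZ\tau$. It has period~$1$ in both $z$
and~$\tau$, and
$$
  \Phi(z/\tau,-1/\tau)=e^{12\pi iz^2/\tau}\,\Phi(z,\tau).
$$
See \cite[Chapters~V and~VIII]{Chandrasekharan}.
\end{itemize}

\subsection{Logarithms and Local Pairings}
Fix $v\in C$. After a substitution $t=u^\ell$, we can choose functions
$q(u)$ and $h(u)$, holomorphic near $u=0$, with $|q|<1$ and
\begin{equation}
  \label{eq:unif}
  g_2=h^4\gamma_2(q),\qquad g_3=h^6\gamma_3(q).
\end{equation}
If $n_v=0$, the periods of $dx/y$ have an oriented basis
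$\omega_1,\omega_2$ holomorphic in~$t$, and we take $\ell=1$,
$h=1/\omega_1$ and $\tau=\omega_2/\omega_1$. Otherwise we first solve
$J(q)=j$, which is possible for a suitable~$\ell$ because $J$ is
surjective and is locally a power map. After doubling~$\ell$, we let $h$
be a meromorphic square root of $g_3\gamma_2(q)/(g_2\gamma_3(q))$. Then
\eqref{eq:unif} holds, and $h$ has no pole because $\gamma_2$ and
$\gamma_3$ have no common zero.

For small $u\ne0$ the period lattice is $h^{-1}(\ZZ+\ZZ\tau)$. Although
$\tau$ may be multivalued, its differential is not, and (F2) gives
\begin{equation}
  \label{eq:dtau}
  d\tau=\frac{dq}{2\pi iq}=h^2\kappa.
\end{equation}

Let $P$ be a narrow section. The nonsingular locus of the cubic at $t=0$
is connected, and $dx/y$ is regular on it. Join $O$ to $P$ by a path in
this locus and move the path into the nearby fibers. This gives a branch
$$
  Z_P(t)=\int_O^{P(t)}\frac{dx}{y}
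$$
of the elliptic logarithm that is holomorphic at $t=0$. For any such
branch put $z_P=hZ_P$. This function is holomorphic in~$u$ and
represents $P$ in $\CC/(\ZZ+\ZZ\tau)$. For narrow $P$ and~$Q$, define
\begin{equation}
  \label{eq:pairing}
  \pair PQ_v=-\frac{2\pi i}{\ell}\,\res_{u=0}\frac{dz_P\,dz_Q}{d\tau}.
\end{equation}
Another choice of branch changes $dz_P$ by an integer multiple of~$d\tau$.
This changes the differential in~\eqref{eq:pairing} by a multiple
of~$dz_Q$, which has no residue. So the pairing is independent of the
branches. It is symmetric, and it is bilinear because we may take
$z_{P+Q}=z_P+z_Q$.

\section{A Local Estimate and a Residue Formula}
\label{sec:residue}

Let $M$ be any group of narrow sections, and extend the
pairings~\eqref{eq:pairing} $\CC$-bilinearly to $V=M\otimes\CC$.

\begin{proposition}
\label{prop:local}
We have $m_v\ge0$, and the kernel of $\pair{\cdot}{\cdot}_v$ has
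codimension at most $m_v$ in~$V$.
\end{proposition}

\begin{proof}
Choose sections that form a basis of~$V$, choose $Z_P$ for each of them,
and extend $P\mapsto Z_P$ linearly. Then \eqref{eq:pairing} holds on all
of~$V$. It suffices to give $m_v$ linear conditions on~$Z_P$ that make
$dz_P\,dz_Q/d\tau$ holomorphic for every~$Q$. Note that by
\eqref{eq:unif}, $h$ is a unit unless $n_v=2$.

If $n_v=0$, then $u=t$, and $d\tau$ is holomorphic of order $m_v$ by
\eqref{eq:dtau}. We require $dz_P$ to vanish to order at least~$m_v$.

If $n_v=1$, then $j$ has a pole, so $q(0)=0$. By \eqref{eq:dtau}, both
$d\tau$ and $\kappa$ have simple poles. Thus $m_v=0$, and no condition is
needed.

If $n_v=2$, put $\partial=t\,d/dt=\ell^{-1}u\,d/du$, so that $\partial h/h$
and $\partial q/q$ are holomorphic. Write
$\kappa=\varepsilon t^{m_v-2}dt$ with $\varepsilon$ a unit. By
\eqref{eq:dtau}, $h^2t^{m_v-1}$ is holomorphic. Minimality of the equation
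gives $\ord_uh<\ell$, so $m_v\ge0$. Finally,
$$
  \frac{dz_P\,dz_Q}{d\tau}
  =\Bigl(\partial Z_P+\frac{\partial h}{h}Z_P\Bigr)
   \Bigl(\partial Z_Q+\frac{\partial h}{h}Z_Q\Bigr)
   \frac{dt}{\varepsilon t^{m_v}},
$$
so it is enough that the power series $Z_P(t)$ be divisible by~$t^{m_v}$.
\end{proof}

In particular, almost all of the local pairings vanish, and we may add
them.

\begin{proposition}
\label{prop:global}
The form $\pair PQ=\sum_v\pair PQ_v$ is nondegenerate on~$V$.
\end{proposition}

\begin{proof}
Let $P\ne O$ be a narrow section. Near a point of good reduction, an
oriented basis of periods and a branch of the logarithm give functions
$\tau=\omega_2/\omega_1$ and $z=\omega_1^{-1}\int_O^Pdx/y$, which are
unaffected by rescaling the equation. Neither $d\tau$ nor $\Phi(z,\tau)$
is identically zero, so we can form the meromorphic differential
$$
  \Theta=d\log\Phi(z,\tau)+12\pi i\,\frac{(dz)^2}{d\tau}.
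$$
Changes of basis and of branch are generated by the three substitutions
$$
  (z,\tau)\longmapsto(z+1,\tau),\quad(z,\tau+1),\quad(z/\tau,-1/\tau).
$$
The first two fix both terms of~$\Theta$. By (F3), the third adds
$12\pi i\,d(z^2/\tau)$ to the first term. It subtracts the same amount
from the second, because
$$
  \frac{\bigl(d(z/\tau)\bigr)^2}{d(-1/\tau)}
  =\frac{(\tau\,dz-z\,d\tau)^2}{\tau^2\,d\tau}
  =\frac{(dz)^2}{d\tau}-d\Bigl(\frac{z^2}{\tau}\Bigr).
$$
So $\Theta$ is well defined on the whole locus of good reduction.

Near any $v\in C$, we can compute the pullback of $\Theta$ under
$t=u^\ell$ from the functions $z_P(u)$ and $q(u)$ of
Section~\ref{sec:setup}. They are holomorphic at $u=0$, so the pullback is
meromorphic there. Hence $\Theta$ is meromorphic at~$v$. Since pullback
multiplies residues by~$\ell=\ell_v$,
$$
  \res_v\Theta=\frac1{\ell_v}\ord_{u=0}\Phi(z_P,\tau)-6\pair PP_v.
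$$
The residue theorem on~$C$ now gives
\begin{equation}
  \label{eq:residue}
  6\pair PP=\sum_v\frac1{\ell_v}\ord_{u=0}\Phi(z_P,\tau).
\end{equation}
Every term on the right is a nonnegative rational number, because $\Phi$
is holomorphic in $(z,q)$. At a pole of~$j$ we have $q(0)=0$, so that term
is positive. Thus $\pair PP$ is rational and positive for every $P\ne O$
in~$M$.

It follows that the Gram matrix of any finite set of independent elements
of~$M$ is rational and has no nonzero rational null vector. It is
therefore invertible. Every vector of~$V$ lies in the complex span of such
a set, so the form is nondegenerate.
\end{proof}

\begin{remark}
The product in (F3) shows that the term at~$v$ in~\eqref{eq:residue} is
$\ord_v\Delta+12(P\cdot O)_v$. Thus $\pair PP=2\delta+2(P\cdot O)$, and
our form is the height pairing of \cite{CoxZucker,Shioda}. We make no use
of this.
\end{remark}

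\section{An Elementary Result about Characters and Orbits}

Let a group $G$ act by automorphisms on a finite abelian group~$A$. It
acts on the character group~$\hat A$ by $\sigma\chi=\chi\circ\sigma^{-1}$.
The following lemma is a form of \cite[Proposition~2.11]{Ellenberg}.

\begin{lemma}
\label{lem:orbits}
Let $G$ act linearly on a complex vector space
$V=\bigoplus_{\chi\in\hat A}V_\chi$. Suppose that
$\sigma V_\chi=V_{\sigma\chi}$ and $\dim V_\chi\le D$ for all $\sigma$
and~$\chi$. Then $\dim V^G\le|A/G|\cdot D$.
\end{lemma}

\begin{proof}
The components of an invariant vector satisfy
$P_{\sigma\chi}=\sigma P_\chi$, so one component from each orbit
determines it. Hence $\dim V^G\le|\hat A/G|\cdot D$. The characters and
the indicator functions of points are two bases of the space of functions
$A\to\CC$, and $G$ permutes each basis. So $|\hat A/G|$ and $|A/G|$ both
equal the dimension of the space of invariant functions.
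\end{proof}

\section{The Rank Bound for an Unramified Abelian Cover}

We now prove Theorem~\ref{thm:main}. The first inequality below is the
unramified abelian case of P\'al's bound~\cite{Pal}.

\begin{theorem}
\label{thm:sharp}
In the situation of Theorem~\ref{thm:main}, let $g$ be the genus of~$C$
and $12\delta$ the degree of the minimal discriminant of~$\Ecal$. Put
$D=|\Cond(\Ecal)|+2g-2-2\delta$. Then
$$
  \rank\Ecal'(C'/K)\le|A/\GK|\cdot D
  \le\frac{|A/\GK|}{|A|}\bigl(|\Cond(\Ecal')|+4g'-4\bigr).
$$
\end{theorem}

\begin{proof}
Embed $\Kbar$ in~$\CC$ and write $f:C'\to C$ for the cover. Let $M$ be the
group of narrow sections of~$\Ecal'$ defined over~$\Kbar$, viewed as maps
$C'\to\Ecal$ over~$C$. Both $A$ and $\GK$ act on~$M$, and
$\sigma(P\circ a)=\sigma(P)\circ\sigma(a)$. Extend these actions
$\CC$-linearly to $V=M\otimes\CC$. Then $V$ is the direct sum of the
eigenspaces
$$
  V_\chi=\{P\in V:P\circ a=\chi(a)P\text{ for all }a\in A\},
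$$
and $\sigma V_\chi=V_{\sigma\chi}$. By (F1), the rank of $\Ecal'(C'/K)$ is
at most $\dim V^{\GK}$. By Lemma~\ref{lem:orbits}, the first inequality
will follow once we show that $\dim V_\chi\le D$.

We apply Section~\ref{sec:residue} to~$\Ecal'$. As $f$ is unramified,
local parameters and minimal equations pull back to local parameters and
minimal equations. So at each $w\in C'(\CC)$ we may use the pullbacks of
the choices made for~$\Ecal$ at~$f(w)$, including $\ell$, $q$ and~$h$.
Then $n_w=n_{f(w)}$ and $m_w=m_{f(w)}$. Moreover, a logarithm of $P$
at~$a(w)$, as a function of~$t$, is also a logarithm of $P\circ a$ at~$w$.
Therefore
$$
  \pair PQ_{a(w)}=\pair{P\circ a}{Q\circ a}_w
  \qquad\text{for all }a\in A.
$$

Let $T\subset C'(\CC)$ contain exactly one point of each fiber of~$f$, and
let $W\subset V$ be the intersection of the kernels of the pairings
$\pair{\cdot}{\cdot}_w$ for $w\in T$. By Proposition~\ref{prop:local}
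and~\eqref{eq:degree}, $W$ has codimension at most $\sum_{v\in C}m_v=D$.
If $P\in W\cap V_\chi$, then
$$
  \pair PQ_{a(w)}=\chi(a)\pair P{Q\circ a}_w=0
  \qquad\text{for all }Q\in V,\ a\in A,\ w\in T.
$$
The points $a(w)$ exhaust $C'(\CC)$, so $P=0$ by
Proposition~\ref{prop:global}. Thus $V_\chi$ injects into $V/W$, and
$\dim V_\chi\le D$.

For the second inequality, note that $|\Cond(\Ecal')|=|A|\,|\Cond(\Ecal)|$
and, by Riemann--Hurwitz, $g'-1=|A|(g-1)$. Since $\delta\ge1$ and $g\ge0$,
\[
  D\le|\Cond(\Ecal)|+4g-4=\frac{|\Cond(\Ecal')|+4g'-4}{|A|}.\qedhere
\]
\end{proof}

\section{Towers over an Elliptic Curve}

Theorem~\ref{thm:tower} follows by counting orbits on $A=C[n]$, as
in~\cite{Silverman}. Curves with complex multiplication need a separate
count, which we include. We use two theorems of
Serre~\cite[\S\S4.4--4.5]{Serre} on the image of Galois acting on the
torsion of an elliptic curve over a number field. If the curve has no
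complex multiplication over~$\Kbar$, the image has finite index in
$\GL_2(\hat\ZZ)$. If its endomorphism ring is an imaginary quadratic
order~$\Ocal$, defined over the ground field, the image has finite index
in $(\Ocal\otimes\hat\ZZ)^*$.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $d(n)$ be the number of divisors of~$n$. We claim that
$|C[n]/\GK|\ll d(n)^2$. Note that a subgroup of index~$I$ splits each
orbit of a group into at most $I$ orbits.

The orbits of $\GL_2(\hat\ZZ)$ on $(\ZZ/n\ZZ)^2$ are classified by the
order of an element, so there are $d(n)$ of them. This proves the claim
when $C$ has no complex multiplication.

Otherwise, enlarge~$K$, which can only increase the number of orbits. We
may then assume that there is a $K$-isogeny $\psi:C\to C_0$, where $C_0$
has multiplication over~$K$ by a maximal order~$\Ocal$. The orbits of
$(\Ocal\otimes\hat\ZZ)^*$ on $C_0[n]\cong\Ocal/n\Ocal$ correspond to the
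ideals dividing $n\Ocal$, and there are at most $d(n)^2$ of these. At most
$\deg\psi$ Galois orbits in $C[n]$ lie over each Galois orbit in $C_0[n]$.
This proves the claim.

Theorem~\ref{thm:sharp} now gives $\rank\Ecal_n(C/K)\ll d(n)^2$, with a
constant independent of~$n$. We have
$d(n)\le n^{(\log2+o(1))/\log\log n}$ by \cite[Theorem~13.12]{Apostol}.
Since $\log2<1$ and $|\Cond(\Ecal_n)|=n^2|\Cond(\Ecal)|\ge n^2$, the
theorem follows.
\end{proof}

\end{document}
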